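\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}
\usepackage{hyperref}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{remark}[lem]{Remark}

\DeclareMathOperator{\vol}{Vol}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\conv}{conv}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\eps}{\epsilon}
\newcommand{\rmax}{r_{\max}}
\newcommand{\dkr}{d_{\mathrm{KR}}}

\title{Sharp Phase Transitions for $k$-Fold Coverage\\ Using Elementary Volume Estimates}
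\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short proofs of the theorems of Reani and Bobrowski on random $k$-coverage of the flat torus: the phase transition for coverage, the phase transition for critical points of every index of the $k$-nearest neighbor distance function, and the Poisson limit for the last uncovered regions. One inequality for two overlapping balls replaces their case-by-case second moment analysis. It also improves the rate in the Poisson limit to $O(\log\log n/\log n)$, which is optimal for $d+k>2$.
\end{abstract}

\section{Introduction}

Scatter many small balls at random over a fixed region. The random $k$-fold coverage problem asks how large the balls must be before every point of the region lies in at least $k$ of them. The question was studied early on for caps on a sphere \cite{gilbert}, and it now comes up in sensor networks \cite{zhang} and random topology \cite{bobrowski}.

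Here the region is the flat torus $\T^d$, and the centers form a homogeneous Poisson process $\cP_n$ with rate $n$. All balls have radius $r=r(n)$, and we set $\Lambda:=n\omega_d r^d$, where $\omega_d$ is the volume of the unit ball. Let $\cC_r^{(k)}$ be the event that every point of $\T^d$ is covered at least $k$ times. The main theorem of Reani and Bobrowski \cite{rb} says that, whenever $w(n)\to\infty$,
\begin{equation}\label{eq:pt}
\lim_{n\to\infty}\prob(\cC_r^{(k)})=
\begin{cases}
1 & \Lambda=\log n+(d+k-2)\log\log n+w(n),\\
0 & \Lambda=\log n+(d+k-2)\log\log n-w(n).
\end{cases}
\end{equation}
They deduce it from a finer phase transition for the critical points of the $k$-nearest neighbor ($k$-NN) distance function, and they add a Poisson approximation in the critical window. All three results rest on a long variance computation \cite[Section 4.6]{rb}. It parametrizes two interacting critical configurations by Blaschke--Petkantschin formulae, and splits the resulting integrals into regions according to the positions of the centers. It is carried out for the top index and outlined for the others.

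We prove all three results for every $d\ge1$ and $k\ge1$. The transition \eqref{eq:pt} takes half a page, since both of its halves follow from the first two moments of the uncovered volume (Section \ref{sec:cov}). For the critical points, the new step is to {\bf integrate out the larger of two interacting configurations without parametrizing it}. Let $B$ and $B'$ be intersecting critical balls, with $B'$ the larger, and take the thinnest annulus around $B$ that contains the sample points of $B'\setminus B$. The volume of $B'\setminus B$ is at least $3^{-d}$ times the volume of that annulus, and $B'\setminus B$ must contain no other sample points. The integral over the second configuration is therefore bounded by a Gamma integral, whatever its shape. This gives
\[
\var(N)\le 2(1+3^d)^{\mu+k}\,\E\{N\}
\]
for the number $N$ of critical points of index $\mu$ in any range of small radii, for every $n$. The only probabilistic tool we quote is Mecke's formula. No Morse theory, integral geometry or Stein's method is needed.

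\vspace{5pt}
{\noindent\bf Related work.}
As noted in \cite{rb}, the threshold \eqref{eq:pt} can be extracted from Flatto and Newman \cite{flatto}. The limiting coverage probability in the critical window goes back to Hall \cite{hall85} and Janson \cite{janson}. Our proof of \eqref{eq:pt} streamlines a classical one. Hall \cite[Theorem 3.11]{hall88} bounds the coverage probability in the plane using the second moment of the uncovered area in one direction and a count of crossings of circles in the other, and Zhang and Hou \cite{zhang} extend this to $k$-coverage. We keep the second moment and dispense with the crossings by shrinking the radius slightly, a device familiar from Rogers \cite{rogers}.

For $k=1$, the critical point thresholds are due to Bobrowski \cite{bobrowski}, and the Poisson process approximation to Bobrowski, Schulte and Yogeshwaran \cite{bsy}. Our parameter $\phi$ in Section \ref{sec:pois} is a variant of the distance to the nearest face used in \cite{bobrowski,rb}. Closest to our Poisson result is the work of Penrose and Yang \cite{py}. They obtain the rate $O(\log\log n/\log n)$ for the coverage probability when $d\ge2$, also allowing random radii, by counting lowest points of uncovered regions. There too the second moment takes the most work. Like them, we compute the mean by scaling and reach a Poisson law through independent boxes. To our knowledge, the annulus argument of Section \ref{sec:second} is new.

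\section{Preliminaries}

\subsection{The $k$-NN distance function}
Throughout, $B_r(x)$ is the closed ball of radius $r$ around $x$, and
\[
f(x):=\min\{r:|B_r(x)\cap\cP_n|\ge k\}
\]
is the $k$-NN distance function. It is $1$-Lipschitz, unless $|\cP_n|<k$, in which case we set $f\equiv\infty$. The uncovered region is the open set $\{f>r\}$, so $\cC_r^{(k)}=\{\max f\le r\}$. Almost surely $\cP_n$ is in general position, in the sense that sample points lying on a common sphere are affinely independent.

\subsection{Critical points and their configurations}
For a point $c$, write $\rho_c:=f(c)$ and $B:=B_{\rho_c}(c)$. Then $c$ is \emph{critical} if it lies in the open simplex spanned by $\cP_n\cap\partial B$, and its \emph{index} is $\mu:=|\cP_n\cap B|-k$. This is the description given in \cite[Theorem 1]{rbmorse} and used in \cite{rb}, and we take it as the definition. If $k=1$ and $\mu=0$, the critical points are the sample points, with $\rho_c=0$. We leave out this case, so that from now on
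\[
0\le\mu\le d,\qquad s:=\mu+k\ge2 .
\]

We label a critical point by \emph{all} $s$ sample points in its ball. Call a set $\cY$ of $s$ points \emph{admissible} if there is a ball $B_\rho(c)\supset\cY$ such that at most $k-1$ points of $\cY$ are in its interior, and the remaining points $\cX\subset\cY$ span an open simplex containing $c$. This ball is the unique smallest ball containing $\cY$. Indeed, for $c'\ne c$ some $x\in\cX$ has $\langle x-c,c'-c\rangle\le0$, and then $|x-c'|>\rho$. We may therefore write $B(\cY)$, $c(\cY)$ and $\rho(\cY)$. By the definitions, critical points of index $\mu$ correspond one-to-one to admissible sets $\cY$ with
\begin{equation}\label{eq:crit}
\cP_n\cap B(\cY)=\cY .
\end{equation}

\subsection{The flat torus}
Let $\T^d=\R^d/\mathbb Z^d$ and $\rmax:=1/8$. Two intersecting balls of radius at most $\rmax$ have a union that lifts isometrically to $\R^d$. Our geometric arguments involve at most two such balls, so we carry them out in $\R^d$. Larger critical values play no role, since $\max f\le\rmax$ with probability tending to $1$ (Proposition \ref{prop:cov}).

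\subsection{Notations}
We write $a_n\approx b_n$ if $a_n/b_n\to1$. The letter $K$ stands for a finite constant that depends only on $d$ and $k$ and may change from line to line. In integrals, a set of points is identified with a tuple listing it.

\section{Main results}

The four statements below correspond, in order, to Theorem 3.1, Theorem 3.2, Corollary 3.3 and Theorem 3.4 of \cite{rb}. The second has a better rate than the original.

\subsection{Phase transition for $k$-coverage}

\begin{thm}\label{thm:cov}
For all $d,k\ge1$ and every $w(n)\to\infty$, the limit \eqref{eq:pt} holds.
\end{thm}

\subsection{The Poisson limit in the critical window}
Fix $\lambda_0\in\R$ and define $r$ by
\begin{equation}\label{eq:window}
\Lambda=\log n+(d+k-2)\log\log n+\lambda_0 .
\end{equation}
Put $\lambda_c:=n\omega_d\rho_c^d-\log n-(d+k-2)\log\log n$. Let $\xi_k$ be the point process on $\mathbb Y:=\T^d\times[\lambda_0,\infty)$ formed by the pairs $(c,\lambda_c)$, where $c$ runs over the critical points of index $d$ with $r<\rho_c\le\sqrt r$.

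The Kantorovich--Rubinstein distance is $\dkr(\xi,\zeta):=\sup_h|\E\{h(\xi)\}-\E\{h(\zeta)\}|$. The supremum is over measurable functions $h$ of finite counting measures on $\mathbb Y$ that satisfy $|h(\nu)-h(\nu')|\le\sup_A|\nu(A)-\nu'(A)|$. This distance dominates the total variation distance.

\begin{thm}\label{thm:pois}
Let $\zeta_k$ be a Poisson process on $\mathbb Y$ with intensity $C_de^{-\lambda}\,dc\,d\lambda$, where $C_d>0$ is the constant in Lemma \ref{lem:mean} for $\mu=d$. There is a constant $K_0=K_0(d,k,\lambda_0)$ such that, for all $n\ge3$ for which \eqref{eq:window} is positive,
\[
\dkr(\xi_k,\zeta_k)\le K_0\,\frac{\log\log n}{\log n}.
\]
If $d+k>2$, this order is best possible.
\end{thm}

The rate obtained in \cite{rb} is $(\log\log n)^{d+k}(\log n)^{-1/(2(d+k))}$.

\begin{cor}\label{cor:holes}
Under \eqref{eq:window}, the number $V_{k,r}$ of connected components of $\{f>r\}$ converges in total variation to $\mathrm{Poisson}(C_de^{-\lambda_0})$. In particular, $\prob(\cC_r^{(k)})\to\exp(-C_de^{-\lambda_0})$.
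\end{cor}

\subsection{Phase transitions for the critical points}
Let $N^k_{\mu,r}$ be the number of critical points of index $\mu$ with $\rho_c\ge r$.

\begin{thm}\label{thm:crit}
Let $k\ge1$ and $0\le\mu\le d$, with $(k,\mu)\ne(1,0)$. For every $w(n)\to\infty$,
\[
\lim_{n\to\infty}\prob(N^k_{\mu,r}=0)=
\begin{cases}
1 & \Lambda=\log n+(\mu+k-2)\log\log n+w(n),\\
0 & \Lambda=\log n+(\mu+k-2)\log\log n-w(n).
\end{cases}
\]
\end{thm}

\section{Proofs}

The events in Theorems \ref{thm:cov} and \ref{thm:crit} are increasing in $r$. In both proofs we may therefore replace $w(n)$ by $\min\{w(n),\log\log n\}$, so that $\Lambda\approx\log n$ and $r\to0$.

\subsection{Phase transition for $k$-coverage}\label{sec:cov}
Let $p(t):=e^{-t}\sum_{i<k}t^i/i!$ be the probability that a Poisson variable with mean $t$ is less than $k$. It is decreasing in $t$.

\begin{prop}\label{prop:cov}
Suppose that $r\le\rmax$ and $\Lambda\ge d$, and put $\Theta:=n\Lambda^{d-1}p(\Lambda)$. Then
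\[
\prob(\max f\ge r)\le e^d\,\Theta,\qquad \prob(\max f\le r)\le K/\Theta .
\]
\end{prop}

\begin{proof}
Let $U_r:=\vol\{f>r\}$, so that $\E\{U_r\}=p(\Lambda)$. Put $\eps:=r/\Lambda$, and note that $\omega_d\eps^d=1/(n\Lambda^{d-1})$.

If $f(x)\ge r$, then $f>r-\eps$ on the open ball of radius $\eps$ around $x$, so $U_{r-\eps}\ge\omega_d\eps^d$. Since $n\omega_d(r-\eps)^d\ge\Lambda-d$, Markov's inequality gives
\[
\prob(\max f\ge r)\le n\Lambda^{d-1}p(\Lambda-d)\le e^d\,\Theta .
\]

The events $\{f(x)>r\}$ and $\{f(y)>r\}$ are independent if $|x-y|>2r$. Otherwise, for both to occur, each of the disjoint sets $B_r(x)$ and $B_r(y)\setminus B_r(x)$ must contain fewer than $k$ sample points. By Lemma \ref{lem:vol}(a), the second set has volume at least $\omega_dr^d|x-y|/(2r)$. Hence
\[
\var(U_r)\le p(\Lambda)\int_{\R^d}p\Big(\frac{|z|}{2\eps}\Big)dz=K\,p(\Lambda)\,\omega_d\eps^d .
\]
By Chebyshev's inequality, $\prob(\max f\le r)\le\prob(U_r=0)\le\var(U_r)/p(\Lambda)^2\le K/\Theta$.
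\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cov}]
For $\Lambda=\log n+(d+k-2)\log\log n\pm w(n)$ we have
\[
\Theta\approx \frac{n\Lambda^{d+k-2}e^{-\Lambda}}{(k-1)!}\approx \frac{e^{\mp w(n)}}{(k-1)!}.
\]
Now apply Proposition \ref{prop:cov}. Its two bounds show that the result holds for open balls as well.
\end{proof}

\subsection{Phase transitions for the critical points}\label{sec:crit}
The first moment comes from scaling. Let $\cA$ be the set of $(y_2,\dots,y_s)\in(\R^d)^{s-1}$ for which $\{0,y_2,\dots,y_s\}$ is admissible with radius at most $1$. For a bounded measurable function $g\ge0$ of admissible sets, invariant under translations and dilations, define
\[
C_\mu(g):=\frac{s-1}{s!\,\omega_d^{s-1}}\int_{\cA}g,\qquad C_\mu:=C_\mu(1).
\]

\begin{lem}\label{lem:mean}
We have $0<C_\mu<\infty$. Moreover, for every Borel set $A\subset\T^d\times(0,n\omega_d\rmax^d]$,
\[
\E\Big\{\sum_{\cY}g(\cY)\,\ind\{(c(\cY),n\omega_d\rho(\cY)^d)\in A\}\Big\}=C_\mu(g)\,n\int_Av^{s-2}e^{-v}\,dc\,dv,
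\]
where the sum is over the admissible sets satisfying \eqref{eq:crit}.
\end{lem}

\begin{proof}
The set $\cA$ is bounded. To see that it has positive volume, let $m:=\max\{2,\mu+1\}$. Place $m$ points near the vertices of a small regular $(m-1)$-simplex, and the other $s-m\le k-1$ points near its center. All such sets are admissible.

Write $v=n\omega_d\rho(\cY)^d$. By Mecke's formula (Theorem \ref{thm:mecke}), the expectation equals $\int_Ae^{-v}d\nu$, where $\nu$ is the image under $\cY\mapsto(c,v)$ of the measure $\frac{n^s}{s!}g(\cY)\,d\cY$ on admissible sets. By translation invariance, $\nu$ is the product of $dc$ and a measure in $v$. Fixing $y_1$ and dilating the other points about it gives
\[
\nu\big(\T^d\times(0,n\omega_dt^d]\big)=\frac{n^s}{s!}\,t^{d(s-1)}\int_{\cA}g=C_\mu(g)\,n\,\frac{(n\omega_dt^d)^{s-1}}{s-1},\qquad t\le\rmax .
\]
Hence $d\nu=C_\mu(g)\,n\,v^{s-2}\,dc\,dv$.
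\end{proof}

\begin{remark}
Our $C_\mu$ is the constant in the first moment formula of \cite[Proposition 4.1]{rb}, since both describe the same expectation. The separate expression for $C_d$ in \cite[Section 4.3]{rb} appears to be missing a factor $\omega_d^{k-1}/((d+1)!\,(k-1)!)$.
\end{remark}

Fix $0<r<R\le\rmax$, and let $N$ be the number of critical points of index $\mu$ with $r<\rho_c\le R$. By Lemma \ref{lem:mean},
\begin{equation}\label{eq:mean}
\E\{N\}=C_\mu\,n\int_\Lambda^{n\omega_dR^d}v^{s-2}e^{-v}\,dv .
\end{equation}
Let $Q$ be the number of ordered pairs $(c,c')$ of distinct points among these $N$, such that their balls intersect and $\rho_c\le\rho_{c'}$. The next proposition is proved in Section \ref{sec:second}.

\begin{prop}\label{prop:second}
For all $n$ and all $0<r<R\le\rmax$, the following hold.
\begin{enumerate}
\item[(a)] If $N_1,\dots,N_J$ count those of the $N$ points that lie in given disjoint Borel sets, then
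\[
\sum_j\E\{N_j(N_j-1)\}\le\sum_j\E\{N_j\}^2+2\E\{Q\}.
\]
\item[(b)] $\E\{Q\}\le\big((1+3^d)^s-1\big)\E\{N\}$. Consequently, $\var(N)\le2(1+3^d)^s\,\E\{N\}$.
\item[(c)] If $\mu=d$, then $\E\{Q\}\le K\Lambda^{-1}\E\{N\}$.
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:crit}]
Take $R=\rmax$. Almost surely no critical value equals $r$, by Lemma \ref{lem:mean}, and $\prob(\max f>R)\to0$, by Proposition \ref{prop:cov}. Thus $N^k_{\mu,r}=N$ with probability tending to $1$. For $\Lambda=\log n+(s-2)\log\log n\pm w(n)$, formula \eqref{eq:mean} gives
\[
\E\{N\}\approx C_\mu\,n\Lambda^{s-2}e^{-\Lambda}\approx C_\mu e^{\mp w(n)}.
\]
With the plus sign, $\prob(N>0)\le\E\{N\}\to0$. With the minus sign, Chebyshev's inequality and Proposition \ref{prop:second}(b) give $\prob(N=0)\le2(1+3^d)^s/\E\{N\}\to0$.
\end{proof}

\subsection{Poisson limit for the last uncovered regions}\label{sec:pois}
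In this subsection $\mu=d$. An admissible set $\cY$ then has exactly $k-1$ points in the interior of its ball $B_\rho(c)$, and a set $\cX$ of exactly $d+1$ points on the boundary. Let $\phi=\phi(\cY)\in(0,1]$ be the largest number such that
\[
B_{\phi\rho}(c)\subset\conv(\cX)\qquad\text{and}\qquad\cY\setminus\cX\subset B_{(1-\phi)\rho}(c).
\]
It is invariant under translations and dilations.

\begin{lem}\label{lem:phi}
{\rm(a)} If $\cY\subset\cP_n$ and $0<t:=|x-c|\le\phi\rho/2$, then $f(x)\le\rho-\phi t/2$.

{\rm(b)} For all $\eps>0$ we have $C_d(\ind\{\phi\le\eps\})\le K\eps$.
\end{lem}

\begin{proof}
(a) Since $B_{\phi\rho}(c)\subset\conv(\cX)$, some $y\in\cX$ has $\langle y-c,x-c\rangle\ge\phi\rho t$. Then
\[
|y-x|^2\le\rho^2-2\phi\rho t+t^2\le\rho^2-\phi\rho t\le(\rho-\phi t/2)^2 .
\]
The $k-1$ interior points are within distance $\rho-\phi\rho+t\le\rho-t$ of $x$. This gives $k$ sample points within distance $\rho-\phi t/2$ of $x$.

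(b) We may assume that $\eps\le1$. By translation invariance, it is enough to bound the volume of the set of admissible $s$-tuples in the cube $[-2,3]^d$ with $\rho\le1$ and $\phi\le\eps$. We claim that in such a tuple, some point is within $2\eps$ of a sphere of radius at most $1$ that is determined by a subset of the other points. Fubini's theorem then gives the bound $K\eps$.

By the definition of $\phi$, either an interior point is within $\eps$ of the circumsphere of $\cX$, as claimed, or $c$ is within $\eps$ of the hyperplane spanned by a facet $\cX\setminus\{y\}$. In the latter case, the projection $c_0$ of $c$ on this hyperplane is the circumcenter of the facet. Both the circumradius $\rho_0\le\rho$ of the facet and $|y-c_0|$ are within $\eps$ of $\rho$. So $y$ is within $2\eps$ of $\partial B_{\rho_0}(c_0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pois}]
Let $R:=\sqrt r$ and $a:=d+k-2$, and write $|\chi|$ for the number of points of a process $\chi$. For $n$ in a bounded range, the claim follows from $\dkr(\xi_k,\zeta_k)\le\E|\xi_k|+\E|\zeta_k|$ and $|\xi_k|\le K|\cP_n|^{d+1}$. So let $n$ be large, with $R\le\rmax$.

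\vspace{5pt}
\noindent{\bf The intensity.} By Lemma \ref{lem:mean}, the intensity of $\xi_k$ is
\[
C_d\Big(1+\frac{a\log\log n+\lambda}{\log n}\Big)^ae^{-\lambda}\,dc\,d\lambda,
\]
cut off at a value of $\lambda$ that exceeds $\sqrt n$, since $n\omega_dR^d=\sqrt{n\omega_d\Lambda}$. Its $L^1$ distance from the intensity of $\zeta_k$ is therefore $O(\log\log n/\log n)$. Let $\eta$ be a Poisson process with the same intensity as $\xi_k$. Coupling $\eta$ and $\zeta_k$ through the minimum of their intensities shows that $\dkr(\eta,\zeta_k)$ is at most this $L^1$ distance. We also have
\[
\E|\xi_k|-\E|\zeta_k|=C_de^{-\lambda_0}a^2\,\frac{\log\log n}{\log n}+O\Big(\frac1{\log n}\Big),
\]
so the test function $h(\chi)=|\chi|$ proves optimality when $a>0$. It remains to show that $\dkr(\xi_k,\eta)=O(1/\log n)$.

\vspace{5pt}
\noindent{\bf Independent boxes.} For every test function $h$ and finite configuration $\chi$,
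\[
\Big|h(\chi)-h(0)-\sum_{y\in\chi}\big(h(\delta_y)-h(0)\big)\Big|\le2|\chi|(|\chi|-1),
\]
because the left side vanishes for $|\chi|\le1$ and never exceeds $2|\chi|$. The mean of the sum over $y$ depends only on the intensity of $\chi$. Thus, for two processes with the same finite intensity measure,
\begin{equation}\label{eq:box}
\dkr(\chi,\chi')\le2\E\{|\chi|(|\chi|-1)\}+2\E\{|\chi'|(|\chi'|-1)\}.
\end{equation}

Divide $\T^d$ into $L^d$ equal cubes, where $L:=\lfloor R^{-1/2}\rfloor$. Let $D_j$ be the set of points of the $j$-th cube at distance more than $R$ from its boundary, and let $\xi^j$ and $\eta^j$ be the restrictions of $\xi_k$ and $\eta$ to $c\in D_j$. The complement of $\bigcup_jD_j$ has volume at most $2dRL$, and $\E\{N\}=\E|\xi_k|=O(1)$. Discarding the points in this complement therefore changes each process by $O(\sqrt R)$ in $\dkr$.

The process $\xi^j$ depends only on the sample points in the $j$-th cube. So the $\xi^j$ are independent, as are the $\eta^j$. Since $h(\cdot+\nu)$ is again a test function, we can replace $\xi^j$ by $\eta^j$ one cube at a time. Put $m_j:=\E|\xi^j|\le\E\{N\}L^{-d}$, and note that $\E\{|\eta^j|(|\eta^j|-1)\}=m_j^2$. By \eqref{eq:box} and Proposition \ref{prop:second}(a),
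\[
\dkr(\xi_k,\eta)\le O(\sqrt R)+\sum_j\dkr(\xi^j,\eta^j)\le O(\sqrt R)+4\sum_jm_j^2+4\E\{Q\}.
\]
Here $\sum_jm_j^2=O(L^{-d})$. Both this and $\sqrt R$ are $o(1/\log n)$, while $\E\{Q\}=O(1/\log n)$ by Proposition \ref{prop:second}(c).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:holes}]
Let $R=\sqrt r$ again. By Theorem \ref{thm:pois}, it suffices to show that $\prob(V_{k,r}=N)\to1$. By Proposition \ref{prop:cov}, we may assume that $\max f\le R$.

Every component of $\{f>r\}$ contains a local maximum $c$ of $f$. We check that $c$ is critical of index $d$. Let $\cX$ be the set of sample points on the boundary of $B_{\rho_c}(c)$, and let $i\le k-1$ be the number in its interior. For a unit vector $e$ and small $t>0$, the ball $B_{\rho_c}(c+te)$ contains at least $k$ sample points. It contains none from outside $B_{\rho_c}(c)$, and no $y\in\cX$ with $\langle y-c,e\rangle\le0$. So every open half-space with $c$ on its boundary contains at least $k-i\ge1$ points of $\cX$. Hence $c$ is interior to $\conv(\cX)$, and $|\cX|=d+1$ by general position. Any $d$ points of $\cX$ avoid some such half-space, so $k-i=1$. This proves that $V_{k,r}\le N$.

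Conversely, suppose that each of the $N$ critical points satisfies $\rho_c(1-\phi^2/4)\le r$. By Lemma \ref{lem:phi}(a), $f\le r$ on the sphere of radius $\phi\rho_c/2$ around $c$, and $c$ is the unique maximum of $f$ inside it. Each $c$ is then the unique maximum of its component, so $N\le V_{k,r}$. A critical point that violates our supposition has either $\phi\le\Lambda^{-1/4}$ or $n\omega_d\rho_c^d>\Lambda+\sqrt\Lambda/4$. The expected number of such points tends to $0$, by Lemmas \ref{lem:mean} and \ref{lem:phi}(b).
\end{proof}

\subsection{The second moment}\label{sec:second}

\begin{proof}[Proof of Proposition \ref{prop:second}]
(a) Two critical points with disjoint balls have disjoint configurations, and their conditions \eqref{eq:crit} concern disjoint regions. By Mecke's formula, such pairs contribute at most $\E\{N_j\}^2$ to $\E\{N_j(N_j-1)\}$. The number of ordered pairs with intersecting balls is at most $2Q$ in total.

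(b) Take a pair counted by $Q$, with configurations $\cY,\cY'$ and balls $B=B_\rho(c)$, $B'=B_{\rho'}(c')$. Write
\[
\cW:=\cY'\cap\cY,\qquad\cZ:=\cY'\setminus\cY,\qquad q:=|\cZ|=s-|\cW|\ge1 .
\]
By \eqref{eq:crit}, the points of $\cZ$ lie outside $B$, and $B\cup B'$ contains no sample points besides $\cY\cup\cZ$. Applying Mecke's formula to $\cY$ and then to $\cZ$, we get
\begin{equation}\label{eq:Q}
\E\{Q\}\le\frac{n^s}{s!}\int e^{-n\vol(B)}\sum_{\cW\subsetneq\cY}\Big(\frac{n^q}{q!}\int e^{-n\vol(B'\setminus B)}\,d\cZ\Big)d\cY .
\end{equation}
The outer integral is over admissible $\cY$ with $r<\rho\le R$. The inner one is over $\cZ$ outside $B$ such that $\cW\cup\cZ$ is admissible, with a ball $B'$ that meets $B$ and has $\rho\le\rho'\le R$.

Let
\[
u(\cZ):=\max_{z\in\cZ}\,n\omega_d\big(|z-c|^d-\rho^d\big),
\]
which is $n$ times the volume of the thinnest annulus around $B$ that contains $\cZ$. Since $\cZ\subset B'\subset B_{\rho'+|c-c'|}(c)$, Lemma \ref{lem:vol}(b) gives
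\begin{equation}\label{eq:annulus}
n\vol(B'\setminus B)\ge3^{-d}u(\cZ).
\end{equation}
The right side does not involve $B'$, so we can now drop every constraint on $\cZ$ except that it lies outside $B$. The $q$-tuples outside $B$ with $u(\cZ)\le t$ form a set of volume $(t/n)^q$. Hence, for every $b>0$,
\begin{equation}\label{eq:gamma}
\frac{n^q}{q!}\int_{(\R^d\setminus B)^q}e^{-u(\cZ)/b}\,d\cZ=\frac1{q!}\int_0^\infty e^{-t/b}\,qt^{q-1}\,dt=b^q .
\end{equation}
Taking $b=3^d$, the sum over $\cW$ in \eqref{eq:Q} is at most $\sum_{q=1}^s\binom sq3^{dq}=(1+3^d)^s-1$. The remaining integral is $\E\{N\}$. The variance bound follows because $\var(N)\le\E\{N\}+2\E\{Q\}$, by (a) with $J=1$.

(c) Let $\phi=\phi(\cY)$. A pair counted by $Q$ has $c'\ne c$ and $f(c')\ge\rho$, so Lemma \ref{lem:phi}(a) forces $|c-c'|>\phi\rho/2$. We may add this constraint to the inner integral in \eqref{eq:Q}. Lemma \ref{lem:vol}(a) then gives $n\vol(B'\setminus B)\ge\phi\Lambda/4$. Averaging this with \eqref{eq:annulus},
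\[
n\vol(B'\setminus B)\ge\frac{\phi\Lambda}8+\frac{u(\cZ)}{2\cdot3^d}.
\]
Apply \eqref{eq:gamma} with $b=2\cdot3^d$, and then Lemma \ref{lem:mean} with $g=e^{-\phi\Lambda/8}$. This yields
\[
\E\{Q\}\le(1+2\cdot3^d)^s\,\frac{C_d(e^{-\phi\Lambda/8})}{C_d}\,\E\{N\}.
\]
Finally, by Lemma \ref{lem:phi}(b),
\[
C_d(e^{-\phi\Lambda/8})=\int_0^\infty e^{-t}\,C_d(\ind\{\phi\le8t/\Lambda\})\,dt\le K/\Lambda . \qedhere
\]
\end{proof}

\appendix

\section{Volumes of overlapping balls}
Part (a) below is a standard kind of estimate, and part (b) is the annulus inequality.

\begin{lem}\label{lem:vol}
Let $B=B_\rho(c)$ and $B'=B_{\rho'}(c')$ be intersecting balls in $\R^d$, with $0<\rho\le\rho'$, and let $\Delta:=|c-c'|$. Then
\[
{\rm(a)}\quad\vol(B'\setminus B)\ge\frac{\Delta}{2\rho'}\vol(B'),\qquad\quad
{\rm(b)}\quad\vol\big(B_{\rho'+\Delta}(c)\setminus B\big)\le3^d\vol(B'\setminus B).
\]
\end{lem}

\begin{proof}
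Put $\alpha:=\Delta/(2\rho')\in[0,1]$. The ball $B$ lies in $B_{\rho'}(c)$, which is the translate of $B'$ by $c-c'$. A chord of $B'$ parallel to $c-c'$, of length $\ell\le2\rho'$, has a piece of length $\min\{\ell,\Delta\}\ge\alpha\ell$ outside this translate. Integrating over the chords gives (a).

By convexity, $(1+2\alpha)^d-1\le(3^d-1)\alpha$. Together with (a), this gives
\[
\vol(B_{\rho'+\Delta}(c))-\vol(B')=\big((1+2\alpha)^d-1\big)\vol(B')\le(3^d-1)\vol(B'\setminus B).
\]
Adding the inequality $\vol(B')-\vol(B)\le\vol(B'\setminus B)$ proves (b).
\end{proof}

\section{Mecke's formula}
We use the multivariate Mecke equation \cite[Theorem 4.4]{lp} in the following form.

\begin{thm}\label{thm:mecke}
For every integer $q\ge1$ and every non-negative measurable function $F$ of two finite subsets of $\T^d$,
\[
\E\Big\{\sum_{\cY\subset\cP_n,\ |\cY|=q}F(\cY,\cP_n\setminus\cY)\Big\}=\frac{n^q}{q!}\int_{(\T^d)^q}\E\{F(\cY,\cP_n)\}\,d\cY .
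\]
\end{thm}

\end{document}
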